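\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Guaranteed LHC discovery potential for a $Z'$ boson\\
with an arbitrary distribution of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reaction $pp\to l^+l^-+\dots$ for a $Z'$ boson whose spectral density is unknown, apart from an upper bound $M^2$ on its mean squared mass. At Born level, with interference included, we find the worst-case significance, the least visible spectral density and the optimal event weight in two regimes. For weak coupling and a power-law background the answer is a ratio of gamma functions. Above a critical mass we obtain an asymptotically exact formula for arbitrary parton distributions. It shows that the guaranteed mass reach grows as the eighth root of the luminosity, against the fourth root for an ordinary heavy $Z'$. In both regimes one weighted event count covers all spectral densities.
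\end{abstract}

\newpage

Lepton pairs give the cleanest LHC signal of a new neutral vector boson. For a narrow $Z'$ with the couplings of the standard $Z$ boson the CMS mass limit has reached $5.9$~TeV \cite{1}. Such limits do not apply to models with continuously distributed mass \cite{2}. The discovery potential for these models was estimated in ref.~\cite{3} for Breit--Wigner spectral densities. Masses up to $3$--$4$~TeV were found to be accessible in some models with $100~\mathrm{fb}^{-1}$, with a significance that falls quickly as the width grows. Later papers treat interference and the forward-backward asymmetry for wide resonances \cite{4}, a particular gapped continuum \cite{5}, and the low-energy tail of a heavy $Z'$ \cite{6}. In all of them the line shape is fixed up to a few parameters. General positive densities were used in ref.~\cite{7} to locate amplitude zeros below threshold. As far as we know, it has not been determined how well an arbitrary spectral density can hide the $Z'$.

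In this paper we solve this problem in two regimes, with matching upper and lower bounds. The results are eqs.~(15) and (22). We also give a simpler lower bound at finite coupling and evaluate it for the three models of ref.~\cite{3}. The derivations are analytic and use no event simulation.\footnote{Several ingredients are borrowed. Georgi \cite{8} observed that the phase of a continuum propagator can remove the interference. Positivity bounds on a finite band are known for passive media \cite{9}. Our event weights are a variant of optimal observables \cite{10}. The pairing of a least favourable alternative with a linear test is standard in statistics \cite{11}.}

Let the Standard Model fermions couple to a combination $Z'_\mu=\sum_k c_kA_{\mu,k}$ of Stueckelberg fields with masses $m_k$, or to a continuum limit of it \cite{2,3}. We absorb $\sum c_k^2$ into the couplings. The scalar part of the propagator is
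\begin{equation}
D(s)=\int_0^\infty\frac{\rho(t)\,dt}{s-t+i0},\qquad
\rho\ge0,\quad \int\rho\,dt=1,\quad \int t\rho\,dt\le M^2 .
\tag{1}
\end{equation}
The last condition reads $\sum c_k^2m_k^2\le M^2$ for a discrete spectrum. It is convenient to use
\begin{equation}
F(s)=sD(s)=1+\int\frac{\sigma(t)\,dt}{s-t+i0}=u(s)-iv(s),
\qquad \sigma=t\rho,\quad v=\pi\sigma .
\tag{2}
\end{equation}

We select lepton pairs with $s=M_{ll}^2$ in a window $I=(s_0,s_1)$. The lower cut $m_0=\sqrt{s_0}$ lies well above $M_Z$, so we neglect the $Z$ width. Let $\Omega$ denote the other measured variables, such as the rapidity and the decay angle. For each quark flavour and pair of helicities, labelled together by $j$, the Born amplitude is proportional to $\alpha_j(s)+\varepsilon g_jF(s)$. Here $\alpha_j$ is the real $\gamma/Z$ amplitude, $g_j$ is the product of the $Z'$ couplings to the quark and the lepton, and $\varepsilon>0$ is a common scale factor. The event densities $n_1$ and $n_0$, with and without the $Z'$, are therefore related by
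\begin{equation}
n_1(s,\Omega)=n_0(s,\Omega)\left[1+2\varepsilon a\,u+\varepsilon^2b\,|F|^2\right],
\tag{3}
\end{equation}
\begin{equation}
a(s,\Omega)=\frac{\sum_jP_j\alpha_jg_j}{\sum_jP_j\alpha_j^2},\qquad
b(s,\Omega)=\frac{\sum_jP_jg_j^2}{\sum_jP_j\alpha_j^2}.
\tag{4}
\end{equation}
The factors $P_j(s,\Omega)\ge0$ contain the parton distributions, the angular dependence and the acceptance.

We write $n(s)=\int n_0\,d\Omega$ for the background spectrum and $\langle\dots\rangle$ for the average over background events at fixed $s$. We assume that $n$ is positive, continuous and integrable on $I$, that $a$ and $b$ are bounded, and that $\langle a^2\rangle$, $\langle ab\rangle$, $\langle b^2\rangle$ are continuous. A density (1) is called admissible if inside $I$ it is an ordinary function with $\int_In|F|^2ds<\infty$, so that the number of events is finite. Outside $I$ it may contain $\delta$-functions.

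Give each event a weight $w(s,\Omega)$ with $|w|\le1$, and define
\begin{equation}
N_S=\int w(n_1-n_0),\quad N_B=\int w^2n_0,\quad
S_w=2\left(\sqrt{N_S+N_B}-\sqrt{N_B}\right),
\tag{5}
\end{equation}
with $S_w=0$ if $N_S<0$. For a cut, where $w$ is $0$ or $1$, this is the significance \cite{12} used in ref.~\cite{3}.\footnote{It keeps its meaning for weighted events and small samples. Compare the sum of $-\ln(1-xw)$ over the events with any threshold, where $0<x<1$. By the exponential Markov inequality the product of the two error probabilities is at most $\exp[-xN_S+x^2N_B/(1-x)]$. The minimum over $x$ is $\exp(-S_w^2/4)$. Only a lower bound on $N_S$ is needed to choose $x$.} Adding infinitely fine bins in quadrature gives
\begin{equation}
S^2(\rho)=4\int\left(\sqrt{n_1}-\sqrt{n_0}\right)^2 .
\tag{6}
\end{equation}
No weight does better than this. Indeed, $n_1-n_0=2\sqrt{n_0}\,\Delta+\Delta^2$ with $\Delta=\sqrt{n_1}-\sqrt{n_0}$. The Schwarz inequality then gives $N_S\le S\sqrt{N_B}+S^2/4$, which means $S_w\le S$. Hence
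\begin{equation}
S_-\equiv\sup_w\,\inf_\rho S_w\ \le\ S_+\equiv\inf_\rho S(\rho),
\tag{7}
\end{equation}
where $\rho$ runs over all admissible densities. The number $S_-$ is what a single count, fixed in advance, can guarantee. It involves no scan over line shapes. The number $S_+$ is the worst case for an analyst who is told the true density. Both are proportional to the square root of the integrated luminosity $L$. We shall show that they coincide in our two regimes.

The lower bounds rest on one identity. Let $J\subset I$ be a finite interval on which $n$ is bounded away from zero, so that $\sigma$ is square integrable on $J$. Let $W$ be a bounded function which is zero outside $J$ and vanishes at its ends at least as fast as a square root. Then
\begin{equation}
\int Wu\,ds=\int W\,ds-\int\sigma\widehat W\,dt,\qquad
\widehat W(t)=\mathrm{P}\!\!\int\frac{W(s)\,ds}{t-s}.
\tag{8}
\end{equation}
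For the part of $\sigma$ outside $J$ this is Fubini's theorem. For the part inside $J$ it is the relation $\int f\widehat g=-\int g\widehat f$, valid for $f\in L^r$, $g\in L^{r/(r-1)}$, $1<r<\infty$ \cite{13}. Suppose that $\widehat W\le h+\pi q$, where $h\ge0$ is a constant and $q$ is a bounded function supported in $J$. Since $\sigma\ge0$ and $\int\sigma\le M^2$, every admissible density obeys
\begin{equation}
\int(Wu+qv)\,ds\ \ge\ \int W\,ds-hM^2 .
\tag{9}
\end{equation}

A useful choice of $W$ is the Marchenko--Pastur probability density \cite{14} on $(s_0,\tau)$,
\begin{equation}
p_\tau(s)=\frac{h_\tau}{\pi s}\sqrt{(s-s_0)(\tau-s)},\qquad
h_\tau=\frac{2}{(\sqrt\tau-m_0)^2}.
\tag{10}
\end{equation}
Comparing discontinuities and the behaviour at $z=0$ and $z=\infty$, one finds
\begin{equation}
\int\frac{p_\tau(s)\,ds}{z-s}=
\frac{h_\tau}{z}\left[z-m_0\sqrt\tau-\sqrt{(z-s_0)(z-\tau)}\right].
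\tag{11}
\end{equation}
Here and below such a square root behaves as $z$ at infinity. By (11), $\widehat p_\tau(t)\le h_\tau$ for $t\ge s_0$. For $t<s_0$ the transform is negative. So $\widehat p_\tau\le h_\tau$ on the whole real axis, and
\begin{equation}
\int p_\tau u\,ds\ \ge\ 1-h_\tau M^2 .
\tag{12}
\end{equation}

Consider first a power-law background,
\begin{equation}
n(s)=\nu NM^{2\nu}s^{-\nu-1},\qquad \nu>0,\quad s_1=\infty,\quad M>m_0,
\tag{13}
\end{equation}
where $N$ is the number of background events with $M_{ll}>M$. Assume that $\langle a^2\rangle$ is a positive constant and that $\langle ab\rangle\ge0$. Put $T=4(\nu+2)M^2/(2\nu+1)$, $\theta=(1+m_0/\sqrt T)^{-1}$ and
\begin{equation}
S_1=2\varepsilon\sqrt{K_\nu\langle a^2\rangle N},\qquad
K_\nu=\frac{2\pi\,\Gamma(\nu+1)\Gamma(\nu+2)}{(\nu+2)\,\Gamma(\nu+\frac12)^2}
\left(\frac{2\nu+1}{4\nu+8}\right)^{\nu}.
\tag{14}
\end{equation}
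Our first result is the following. \emph{There is one weight for which $N_S\ge\theta^{\nu+2}S_1\sqrt{N_B}$ for every admissible density and every $\varepsilon$. Moreover,}
\begin{equation}
\theta^{\nu+2}\ \le\ \liminf_{\varepsilon\to0}\frac{S_-}{S_1}\ \le\
\limsup_{\varepsilon\to0}\frac{S_+}{S_1}\ \le\ 1 .
\tag{15}
\end{equation}
Thus $S_1$ is the exact worst-case significance at weak coupling when $m_0/M\to0$.

To prove this we construct the least visible density and the weight together. Let $X$ and $Y$ be random variables on $(0,1)$ with densities proportional to $x^{\nu-1/2}(1-x)^{1/2}$ and $y^{\nu-1}(1-y)^{-1/2}$. We denote averages over them by $\mathrm E$. The arcsine density $1/(\pi\sqrt{t(\tau-t)})$ on $(0,\tau)$ has mean $\tau/2$. It gives $F=\sqrt{s/(s-\tau)}$, which is imaginary for $0<s<\tau$. Let $\rho_*$ be the average of these densities over $\tau=TX$. It is supported in $(0,T)$ and has mean $T\,\mathrm EX/2=M^2$. The corresponding function $F_*=u_*-iv_*$ is bounded, so $\rho_*$ is admissible.

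Let $p^0_\tau$ be the density (10) with $m_0=0$, and let $p_*$ be its average over $\tau=T/Y$. By (11), $\widehat p^{\,0}_\tau=2/\tau$ on $(0,\tau)$. On the support of $\rho_*$ the function $\widehat p_*$ is therefore equal to the constant $h_*=2\,\mathrm EY/T=4\nu/[(2\nu+1)T]$. Identity (8) holds for this pair, because $p_*\in L^{3/2}$ and $t\rho_*\in L^3$. It gives
\begin{equation}
\int_0^\infty p_*u_*\,ds=1-h_*M^2=\frac{2}{\nu+2}.
\tag{16}
\end{equation}

The key property is that $nu_*$ is proportional to $p_*$, with (13) continued to all $s>0$. In units $T=1$, and for $0<\mathrm{Re}\,z<\nu+\frac12$, Euler's beta integral gives
\begin{equation}
\begin{aligned}
\int_0^\infty s^{-z-1}u_*\,ds&=
\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+\frac12)}\cdot
\frac{\Gamma(\nu+\frac12-z)\,\Gamma(\nu+2)}{\Gamma(\nu+2-z)\,\Gamma(\nu+\frac12)},\\
\int_0^\infty s^{\nu-z}p_*\,ds&=
\frac{\Gamma(\nu+\frac12-z)}{\sqrt\pi\,\Gamma(\nu+2-z)}\cdot
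\frac{\Gamma(z)\,\Gamma(\nu+\frac12)}{\Gamma(z+\frac12)\,\Gamma(\nu)} .
\end{aligned}
\tag{17}
\end{equation}
The second factors are $\mathrm EX^{-z}$ and $\mathrm EY^{z-\nu}$. The ratio of the two lines does not depend on $z$. By uniqueness of the Mellin transform,
\begin{equation}
nu_*=\nu N\left(\frac{M^2}{T}\right)^{\nu}
\frac{\pi\,\Gamma(\nu)\Gamma(\nu+2)}{\Gamma(\nu+\frac12)^2}\,p_*
=\frac{\nu+2}{2}\,K_\nu N\,p_* .
\tag{18}
\end{equation}
Together with (16) this yields
\begin{equation}
\int_0^\infty nu_*^2\,ds=K_\nu N,\qquad
\int_0^\infty\frac{p_*^2}{n}\,ds=\frac{4}{(\nu+2)^2K_\nu N}.
\tag{19}
\end{equation}
Since $F_*$ is bounded, (3) and (6) give $S^2(\rho_*)=4\varepsilon^2\langle a^2\rangle\int_Inu_*^2\,ds+O(\varepsilon^3)$. The upper bound in (15) follows from the first integral in (19).

For the lower bound we must respect the cut $s>s_0$. Let $p$ be the average of (10) over $\tau=T/(\theta^2Y)$. For these values $\sqrt\tau-m_0\ge\theta\sqrt\tau$. Hence $h_\tau\le2Y/T$ and $p_\tau\le\theta^{-2}p^0_\tau$, and the latter implies $p(s)\le p_*(\theta^2s)$. By (18), $p/n$ is bounded, so $p|u|$ is integrable and we may average (12). For every admissible density we obtain
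\[
\int pu\,ds\ge\frac2{\nu+2},\qquad
\int\frac{p^2}{n}\,ds\le\frac{4\,\theta^{-2\nu-4}}{(\nu+2)^2K_\nu N}.
\]
Take $w=c\,a\,p/n$, with $c>0$ so small that $|w|\le1$. Then
\[
N_S=c\int p\left[2\varepsilon\langle a^2\rangle u+\varepsilon^2\langle ab\rangle|F|^2\right]ds
\ge\frac{4c\,\varepsilon\langle a^2\rangle}{\nu+2},\qquad
N_B=c^2\langle a^2\rangle\int\frac{p^2}{n}\,ds .
\]
So $N_S\ge\theta^{\nu+2}S_1\sqrt{N_B}$. Inserting this in (5) and letting $\varepsilon\to0$ completes the proof.\footnote{If $\langle ab\rangle<0$ and the three averages are constant, replace $a$ in the weight by $a-b\langle ab\rangle/\langle b^2\rangle$. The lower bound then holds with $\langle a^2\rangle-\langle ab\rangle^2/\langle b^2\rangle$ in place of $\langle a^2\rangle$. We do not claim that it is sharp.}

Some values of $K_\nu$ are listed in Table 1. The $14$~TeV backgrounds of ref.~\cite{3} have local slopes $\nu\approx2.6$--$3.0$ between $1.5$ and $3$~TeV.

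\medskip
Table 1. The constant $K_\nu$ of eq.~(14).
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$\nu$ & 1 & 1.5 & 2 & 2.5 & 3\\
\hline
$K_\nu$ & $4/3$ & 1.21 & $25/24$ & 0.87 & 0.70\\
\hline
\end{tabular}
\end{center}

Consider now an arbitrary background in a finite window. The upper end $s_1$ may be an analysis cut or the kinematic limit. We assume that on $I$
\begin{equation}
\langle a^2\rangle>0,\qquad
\beta^2(s)\equiv\langle b^2\rangle-\frac{\langle ab\rangle^2}{\langle a^2\rangle}>0 .
\tag{20}
\end{equation}
This says that the interference and the squared $Z'$ amplitude have different distributions in $\Omega$, which is the generic case.\footnote{For standard $Z$ couplings and $s\gg M_Z^2$, the ratio of $\sum\alpha_jg_j$ to $\sum g_j^2$ is about $1$ in the forward-backward even part of the cross section and above $5$ in the odd part, for both $u$ and $d$ quarks.} Put $M_c^2=(s_1-s_0)/2$ and $t_*=M^2+(s_0+s_1)/2$. For $M>M_c$ we have $t_*>s_1$, and we define
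\begin{equation}
S_2^2=\varepsilon^4\int_{s_0}^{s_1}n(s)\,\beta^2(s)\,
\frac{(s-s_0)^2(s_1-s)^2}{(t_*-s)^4}\,ds .
\tag{21}
\end{equation}
Our second result is the following. \emph{For $M<M_c$ both $S_-$ and $S_+$ are of order $\varepsilon$ as $\varepsilon\to0$. For $M>M_c$,}
\begin{equation}
\frac{S_-}{S_2}\to1,\qquad \frac{S_+}{S_2}\to1,
\tag{22}
\end{equation}
\emph{both when $\varepsilon\to0$ at fixed $M$ and when $M\to\infty$ at any fixed $\varepsilon$.} In either limit the small parameter is $\kappa=\varepsilon/t_*$.

By (20) there are linear combinations $\tilde a$, $\tilde b$ of $a$ and $b$ such that
\[
\langle\tilde aa\rangle=\langle\tilde bb\rangle=1,\qquad
\langle\tilde ab\rangle=\langle\tilde ba\rangle=0,\qquad
\langle\tilde b^2\rangle=\beta^{-2}.
\]
They are bounded on closed subintervals of $I$.

Let $M<M_c$. A translation does not affect the bound $\widehat p\le h$. By translating a density (10) with a very small lower edge, we get a probability density $p$ supported strictly inside $I$ with $h$ as close to $2/(s_1-s_0)$ as we wish. We can thus arrange $hM^2<1$. By (9) the weight $w=c\,\tilde a\,p/n$ has $N_S\ge2c\,\varepsilon(1-hM^2)$ for every admissible density. On the other hand, any fixed density with bounded $F$ has $S=O(\varepsilon)$. This proves the first statement.

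Let $M>M_c$. We show that a density which suppresses $u$ in the window must have a large $v$ there. Fix a smooth function $G\ge0$ with compact support in $I$. Take $d>0$ so small that this support lies inside all the intervals
\[
J_x=(s_0+2d+x,\ s_1-2d+x),\qquad |x|\le d .
\]
Let $l_x$, $r_x$ be the ends of $J_x$. Put $t_x=t_*+x$, $\omega_x=\sqrt{(s-l_x)(r_x-s)}$ and $v_x=\omega_x/(t_x-s)$, and introduce
\begin{equation}
\Psi_x(z)=\frac{(z-t_x)^2}{\sqrt{(z-l_x)(z-r_x)}}\int\frac{\mu_x(s)\,ds}{z-s},
\qquad \mu_x=\frac{2Gv_x^2}{t_x-s}\ge0 .
\tag{23}
\end{equation}
This function is analytic away from the cut $[l_x,r_x]$. On the rest of the real axis $\Psi_x\ge0$, since the root and the integral have the same sign. On the upper side of the cut the root equals $i\omega_x$, so $\mathrm{Re}\,\Psi_x=-2\pi Gv_x$. At infinity
\[
\Psi_x=h_x-\frac1z\int(t_x+M^2-s)\,\mu_x\,ds+O(z^{-2}),\qquad h_x=\int\mu_x\,ds .
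\]
Cauchy's formula gives $h_x-\Psi_x(z)=\int W_x(s)\,ds/(z-s)$, where $W_x=\mathrm{Im}\,\Psi_x(s+i0)/\pi$ is supported on the cut. The three properties above then become
\[
\widehat W_x\le h_x+2\pi Gv_x,\qquad
\int W_x\,ds-h_xM^2=2\int Gv_x^2\,ds .
\]

Since $G$ is smooth, (23) also gives $|W_x|\le C/(t_*\omega_x)$, with $C$ uniform in $x$ and in both limits. We remove the singularities at the ends by averaging over $|x|\le d$, which we denote by a bar. The function $W=\overline{W_x}$ is bounded by $C\pi/(2d\,t_*)$ and is supported strictly inside $I$. Averaging commutes with the Hilbert transform, which is continuous on $L^{3/2}$. So (9) applies with $q=2G\overline{v_x}$. Using $|F|^2\ge v^2\ge2v\,\overline{v_x}-\overline{v_x^2}$, we find for every admissible density
\begin{equation}
\int\left(Wu+G|F|^2\right)ds\ \ge\ \int G\,\overline{v_x^2}\,ds .
\tag{24}
\end{equation}
The left side is measured by the weight
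\begin{equation}
w=\frac cn\left(G\,\tilde b+\frac\varepsilon2\,W\tilde a\right),
\tag{25}
\end{equation}
where $c$ can be kept fixed as $\kappa\to0$. For this weight
\[
N_S\ge c\,\varepsilon^2\int G\,\overline{v_x^2}\,ds,\qquad
N_B=c^2\left[\int\frac{G^2}{n\beta^2}\,ds+O(\kappa)\right].
\]
The lower bound on $N_S$ is $O(\kappa^2)$, so (5) gives
\begin{equation}
S_-\ \ge\ (1+o(1))\,\kappa^2\,
\frac{\int G\,t_*^2\,\overline{v_x^2}\,ds}{\left[\int G^2/(n\beta^2)\,ds\right]^{1/2}} .
\tag{26}
\end{equation}

Put $V=t_*\sqrt{(s-s_0)(s_1-s)}/(t_*-s)$, so that $S_2^2=\kappa^4\int n\beta^2V^4ds$. The function $V$ is fixed in the first limit and converges uniformly in the second. After taking the limit in (26), let $d\to0$, which turns $t_*^2\overline{v_x^2}$ into $V^2$. Then let $G$ approach $n\beta^2V^2$ in the norm that appears in the denominator. We obtain $\liminf S_-/S_2\ge1$.

It remains to exhibit a density that is no more visible than this. We use the exponential representation \cite{15}
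\begin{equation}
F(z)=\exp\int\frac{\xi(t)\,dt}{z-t},\qquad 0\le\xi\le1 .
\tag{27}
\end{equation}
Fix a smooth function $\zeta$ with compact support in $I$. For small $\kappa$ take $\xi=\frac12+\kappa\zeta$ on $I$, $\xi=1$ on $(s_1,\,t_*-\kappa\int\zeta)$, and $\xi=0$ elsewhere. Then $\int\xi=M^2$, so $F=1+M^2/z+\dots$ at infinity. Also $\mathrm{Im}\,F\le0$ in the upper half-plane. Hence $F$ has the form (2), with $\sigma\ge0$ supported in $t\ge s_0$ and $\int\sigma=M^2$. Since $F(0)=1-\int\sigma\,dt/t$ is positive, $\rho=F(0)\delta(t)+\sigma/t$ satisfies (1).

In the window, (27) gives $|F|=(V/t_*)(1+O(\kappa))$ and $u=-|F|\sin(\pi\kappa\zeta)$, uniformly in $s$. The density is therefore admissible, and
\[
S^2(\rho)=\kappa^4\left[\int n\left\langle\left(bV^2-2\pi a\zeta V\right)^2\right\rangle ds+O(\kappa)\right].
\]
As $\zeta$ approaches $V\langle ab\rangle/(2\pi\langle a^2\rangle)$, the integral tends to $\int n\beta^2V^4ds$. So $\limsup S_+/S_2\le1$. Together with (7) this proves (22).

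At leading order the least visible propagator is $F=\sqrt{(z-s_0)(z-s_1)}/(z-t_*)$. Its spectral density is
\begin{equation}
\rho=\frac{\sqrt{s_0s_1}}{t_*}\,\delta(t)
+\frac{\sqrt{(t-s_0)(s_1-t)}}{\pi t\,(t_*-t)}
+\frac{\sqrt{(t_*-s_0)(t_*-s_1)}}{t_*}\,\delta(t-t_*),
\tag{28}
\end{equation}
where the middle term is present only in $I$. The light states cancel the real part of the heavy pole throughout the window.\footnote{The massless pole is not essential. If $\rho$ is required to vanish below some $t_0<s_0$, apply the proof to $(s-t_0)D(s)$ in the variable $s-t_0$. The result holds with $M^2\to M^2-t_0$ and $\beta\to\beta s^2/(s-t_0)^2$, and the light pole moves to $t_0$.}

The ratios in (22) do not depend on the luminosity. So for $L\to\infty$ the largest $M$ at which $S=5$ is guaranteed is
\begin{equation}
M_5\simeq\sqrt\varepsilon\left[\frac1{25}\int_{s_0}^{s_1}
n\beta^2(s-s_0)^2(s_1-s)^2\,ds\right]^{1/8}\ \propto\ L^{1/8}.
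\tag{29}
\end{equation}
For a single heavy pole $u\simeq-s/M^2$, and the reach grows as $L^{1/4}$. The usual contact-interaction scaling therefore fails for a $Z'$ with an unknown mass distribution, even if almost all of its spectral weight is heavy.

For estimates at finite mass and coupling we use only the mass spectrum, in a window $m_0<M_{ll}<m_1$ below the kinematic limit. We set $\varepsilon=1$, treat $a$ and $b$ as constants, and assume $\eta=a/b>-1$. The function $f=(F+\eta)/(1+\eta)$ has the form (2) with $\sigma/(1+\eta)$ in place of $\sigma$. Any such function has a representation (27) on the real axis, in which $\int\xi$ equals the coefficient of $1/z$ at infinity \cite{15}. Thus $\int\xi\le M^2/(1+\eta)$.

Let $p$ and $h$ be given by (10) with $\tau=m_1^2$. Then $\int p\ln|f|\,ds=-\int\xi\,\widehat p\,dt\ge-hM^2/(1+\eta)$, and Jensen's inequality gives
\begin{equation}
\delta\equiv\int p\left(2au+b|F|^2\right)ds\ \ge\
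b\left[(1+\eta)^2e^{-2hM^2/(1+\eta)}-\eta^2\right].
\tag{30}
\end{equation}
For the weight proportional to $p/n$ with maximum $1$, the condition $S_w\ge5$ is equivalent to
\[
\delta\ \ge\ 5\left(\int\frac{p^2}{n}\,ds\right)^{1/2}+\frac{25}{4}\max\frac pn .
\]
Let $\delta_5$ be any upper bound on the right side. Then $S_w\ge5$ for every admissible density if
\begin{equation}
M^2\ \le\ \frac{(1+\eta)(m_1-m_0)^2}{4}\,\ln\frac{b(1+\eta)^2}{\delta_5+b\eta^2}.
\tag{31}
\end{equation}

We apply (31) to the models of ref.~\cite{3}. Model A has the couplings of the $Z$ boson. Model B has a universal left-handed coupling $0.65$. Model C couples to $B-L$ with strength $0.9$.\footnote{We use the couplings stated in the text of ref.~\cite{3}. The widths tabulated there for models B and C correspond to smaller couplings, so these two columns should not be compared directly with its tables.} We take $s\gg M_Z^2$, an $SU(2)_L$ coupling $0.65$, $\sin^2\theta_W=0.23$, and a fixed ratio $2:1$ of the $u\bar u$ and $d\bar d$ luminosities. Eq.~(4) then gives $(a,b)=(0.326,\,0.313)$, $(-1.01,\,9.35)$ and $(1.84,\,15.3)$ for models A, B and C.

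For the background at $14$~TeV we adopt, with $m=M_{ll}$ in TeV,
\begin{equation}
\frac{d\sigma_B}{dm}=140\,m^{-4}e^{-m}\ \mathrm{fb/TeV}.
\tag{32}
\end{equation}
This gives $1.9$, $0.44$ and $0.040$~fb above $1.5$, $2$ and $3$~TeV, where ref.~\cite{3} has $2.0$, $0.44$ and $0.040$~fb. Outside this range (32) is an extrapolation. We put $m_0=0.2$~TeV. As a density in $m$, $p$ is at most $(2h/\pi)\sqrt{m_1^2-m^2}$. With $L$ in $\mathrm{fb}^{-1}$ we may therefore take
\[
\delta_5=\frac{2h}{\pi}\left[5\sqrt{\frac{Q_1}{140L}}+\frac{25}{4}\,\frac{Q_2}{140L}\right],
\]
\[
Q_1=\int_0^{m_1}(m_1^2-m^2)\,m^4e^m\,dm,\qquad
Q_2=\max_m\sqrt{m_1^2-m^2}\;m^4e^m .
\]
The resulting masses are collected in Table 2.

\medskip
Table 2. The bound (31) on $M$ in TeV, rounded to $0.1$~TeV, for the background (32). Below it one count gives $S_w\ge5$ for every admissible density. A dash means that (31) gives no bound.
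\begin{center}
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
$L$, fb$^{-1}$ & $m_1$, TeV & $Q_1$ & $Q_2$ & $\delta_5$ & A & B & C\\
\hline
100 & 3 & $1.23\cdot10^3$ & $1.09\cdot10^3$ & 0.32 & 1.7 & 2.2 & 2.8\\
\hline
100 & 4 & $2.04\cdot10^4$ & $1.17\cdot10^4$ & 0.99 & -- & 2.5 & 3.3\\
\hline
3000 & 5 & $2.20\cdot10^5$ & $9.19\cdot10^4$ & 0.28 & 3.0 & 3.9 & 4.9\\
\hline
\end{tabular}
\end{center}

The tables show that the dilution of the signal found in ref.~\cite{3} has a floor once the mean squared mass is bounded. Since $K_\nu$ is close to one, the least visible density of the first regime is about as visible as a constant relative excess $2\varepsilon a$ starting at $M_{ll}=M$. The entries of Table 2 are not optimal, because they use a simple weight and no angular information. They lie below the narrow-resonance limit of ref.~\cite{1}, but unlike that limit they assume no line shape.

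Note that the moments in (1) diverge for some densities of interest. Examples are an untruncated Breit--Wigner density, an unparticle, and the $1/t$ tail generated by fermion loops. Such densities can be included by defining the coupling and the mass at a spacelike point $s=-\Lambda^2$. Put $s'=s/(1+s/\Lambda^2)$ and $t'=t/(1+t/\Lambda^2)$. Then
\[
\frac{s}{s-t}=\frac{\Lambda^2}{\Lambda^2+t}\,\frac{s'}{s'-t'} .
\]
In the primed variables $F/s'$ has the form (1) with the positive measure $\Lambda^2\rho\,dt/(\Lambda^2+t)$. Its total weight $F(-\Lambda^2)$ can be absorbed into $\varepsilon$, and its mean is finite because $t'<\Lambda^2$. The inequalities (12), (24) and (30) hold for any background, so they apply in these variables whenever $\int\rho\,dt/(\Lambda^2+t)$ converges. Table 2 refers to the original variables.

To conclude, we have extended the LHC discovery potential for a $Z'$ with continuously distributed mass from Breit--Wigner densities to all densities of bounded mean squared mass. Eqs.~(14) and (21) give the worst-case significance in two regimes, and within them the constants cannot be improved. There, ignorance of the line shape costs nothing in the worst case. In a finite window the significance changes from second to fourth order in the $Z'$ gauge coupling at $M^2=(s_1-s_0)/2$, and the guaranteed reach grows as $L^{1/8}$. Away from these limits we have only lower bounds. For standard $Z$ couplings they give an estimated reach of $3$~TeV with $3000~\mathrm{fb}^{-1}$. All results are at Born level with a known background. Detector resolution and systematic errors, which matter most at weak coupling, are not included. Other experiments may also exclude the extremal densities, and this would raise the guaranteed reach.

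\end{document}
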